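\documentclass[final,3p,times,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Graphon games and exact pure equilibria of large random network games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graphon game is meant to describe the large networks sampled from its graphon. With finitely many actions, its mixed equilibria are known to be limits of \emph{approximate} equilibria of the sampled games. We prove that exact equilibria suffice. Consider a game with symmetric bilinear interactions and link probabilities bounded away from zero and one. The first result is that every regular mixed equilibrium, stable or not, is approximated with high probability by exponentially many strict pure Nash equilibria of the sampled game. Neither the payoffs nor the network is adjusted. The second result is that, for generic payoffs on a stochastic block model, the pure equilibria of the sampled game converge to the entire equilibrium set of the graphon game. As a special case, for every $k$ and $p$, the random graph $G(n,p)$ splits into $k$ nearly equal parts so that each vertex has order $\sqrt n$ more neighbors in its own part than in any other.
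\end{abstract}

\begin{keyword}
Graphon game \sep Network game \sep Pure equilibrium \sep Purification \sep Random graph
\JEL C62, C72, D85
\end{keyword}
\end{frontmatter}

\section{Introduction}

Many choices made on social networks are discrete: a technology, a language, a side in a dispute. The natural prediction for such a game is a pure Nash equilibrium, in which every player best responds to her actual neighbors. Large networks are difficult to observe, so \citet{PO} propose to treat the network as a random sample from a \emph{graphon} and to solve a single game with a continuum of agents instead.

\citet{Otsuka} examines how faithful this replacement is. He shows that the equilibria of a graphon game are precisely the limits of approximate equilibria of network games, and he asks whether exact equilibria can be used instead. If the payoffs of the finite games may be adjusted, the answer is easily seen to be positive (Remark \ref{rem:perturb}). In the sampling model, however, the analyst chooses neither the payoffs nor the network.

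The difficulty is visible in the simplest example. Suppose that each player wants to match the majority of her neighbors, and that each link is present with probability $1/2$. The graphon game has two consensus equilibria and an unstable equilibrium in which the population is evenly split. An exact counterpart of the latter is a near-bisection of the random graph in which every vertex has at least half of its neighbors on its own side. Its existence strengthens a conjecture of F\"uredi from 1988, and was established by \citet{MSS} through a computer-assisted second moment calculation. For general games, two questions arise:
\begin{enumerate}
\item Is a mixed equilibrium of a graphon game close to an exact pure equilibrium of the sampled game, even when it is unstable?
\item Do the pure equilibria of the sampled game fill out the whole equilibrium set of the graphon game?
\end{enumerate}

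The first result answers the first question for games with any finite number of actions and symmetric bilinear interactions. This class contains threshold games and coordination and anti-coordination games. The graphon may be any symmetric measurable function bounded away from $0$ and $1$. We show that a regular mixed equilibrium is approximated, with high probability, by exponentially many strict pure equilibria. The randomness of the links therefore purifies mixed equilibria, although information is complete and payoffs are unperturbed. Examples show that the conclusion can fail on the complete graph, for non-symmetric interactions, and at irregular equilibria.

The second result answers the second question for stochastic block models. For almost all payoffs, the set of pure equilibria of the sampled game converges in Hausdorff distance to the set of all equilibria of the graphon game. In particular, requiring exact equilibrium in the finite network does not eliminate any of them.

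The proof does not count equilibria by moments. It starts from profiles that nearly maximize the random part of the potential, subject to prescribed action frequencies. For a small $\eps$, we find a family of profiles that can be correlated, at level about $\eps$, with an independent random vector, and in each of which the fraction of players who are not safely best responding is much smaller than $\eps^2$. We then reveal the last few links of the network in rounds. In each round we select the members of the family for which the new links favor the unsafe players. This succeeds because the fraction to be repaired is smaller than the square of the available correlation.

Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:def} sets up the model. The existence theorem is in Section \ref{sec:exist} and the characterization is in Section \ref{sec:char}. Section \ref{sec:concl} lists what remains open. The proof of the existence theorem occupies the Appendix.

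\section{Related literature}\label{sec:lit}

\citet{PO} prove convergence of sampled equilibria under a contraction condition. \citet{RP} allow multiple equilibria. They show that limits of sampled equilibria are graphon equilibria, and they obtain a converse with approximate equilibria, as does \citet{Otsuka} for deterministic sequences. \citet{ElK} obtains exact sampled equilibria near nondegenerate graphon equilibria in a repayment game with continuous best responses, by a fixed point argument. In our games, pure best responses are discontinuous, and a positive mass of players is indifferent in the limit.

For anonymous games, \citet{CP20,CP21} obtain exact pure equilibria along suitably chosen sequences of finite games. \citet{AS} obtain approximate pure equilibria when each player has little influence. \citet{Harsanyi} purifies regular equilibria with private payoff shocks. The fluctuations of a neighborhood resemble such shocks, but they depend on the very profile that is being constructed. For coordination games, our equilibria are the coexisting conventions studied by \citet{Morris} and \citet{JS}.

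The closest results concern random graphs and spin glasses. \citet{FKNSS} prove F\"uredi's conjecture, which allows $o(n)$ exceptional vertices. \citet{MSS} remove the exceptions for $G(n,1/2)$ and determine the optimal margin; \citet{DGZ} obtain that margin with $o(n)$ exceptions. These results treat two actions and the balanced equilibrium. \citet{MW} compute the expected number of stable local optima of Ising spin glasses in an external field, and point out that this does not give existence. Our theorem allows any number of actions, any regular mixture, and heterogeneous link probabilities. It does not recover the optimal margin or the exactly equal parts of \citet{MSS}.

Several ideas in the proof have earlier sources. Producing many near-optima by a random perturbation follows \citet{Chatterjee}. The scarcity of marginal players is a version of the stability argument of \citet{ES} and \citet{PP}. We apply it at a point given by the variational principle of \citet{Ekeland}, using a one-sided discrepancy estimate in the spirit of \citet{BS}. Repair in rounds adapts the majority algorithm of \citet{KR}. The principle that a large set of configurations survives a few extra constraints is familiar from the perceptron \citep{Xu}.

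\section{Notations and definitions}\label{sec:def}
\subsection{Preliminaries}

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$. We use the Hoeffding, Bernstein, McDiarmid and Gaussian Poincar\'e inequalities as in \citet{BLM}, and the following facts, where $C$ is an absolute constant.
\begin{enumerate}
\item[T.1] If $X$ is a symmetric $d\times d$ matrix whose entries on and above the diagonal are independent, centered and bounded by $1$, then $\Pr(\|X\|>C(\sqrt d+u))\le4e^{-u^2}$ \citep[Corollary 4.4.8]{Vershynin}.
\item[T.2] If $X$ has independent centered entries, then \citep{Latala}
\[
\E\|X\|\le C\Big[\max_i\Big(\sum_j\E X_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E X_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E X_{ij}^4\Big)^{1/4}\Big].
\]
\item[T.3] If $F$ is a function of independent variables and $F^{(k)}$ is obtained by resampling the $k$th, then $\Var F\le\sum_k\E(F^{(k)}-F)_+^2$ (Efron--Stein).
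\item[T.4] For a standard Gaussian vector $g$ and smooth bounded $F$, $\E|F(g)-\E F(g)|\le C\,\E|\nabla F(g)|$ \citep{Pisier}.
\end{enumerate}
The next inequality is of the kind introduced by \citet{Bobkov} and \citet{BG}. Put $\iota(s)=s(1-s)$, and let $\Var_k$ denote variance in the $k$th variable.

\begin{lemma}\label{lem:iso}
If $F\in[0,1]$ is a function of $N$ independent variables, then $\iota(\E F)\le\E\sqrt{\iota(F)^2+\sum_k\Var_kF}$.
\end{lemma}
\begin{proof}
For $N=1$, the identity $\iota(\E F)=\E\iota(F)+\Var F$ gives $\iota(\E F)^2\le(\E\iota(F))^2+\Var F$, and Jensen's inequality concludes. For larger $N$, integrate the last variable. By Minkowski's inequality, the case $N=1$, and $\E_N\sqrt{\Var_kF}\ge\sqrt{\Var_k\E_NF}$, the right side is at least the same expression for $\E_NF$. Now use induction.
\end{proof}

\subsection{Graphon games}

Let $S$ be a set of $q\ge2$ actions, identified with the unit vectors of $\R^S$. For $B\subset S$, let $V_B$ be the space of vectors that vanish outside $B$ and have coordinate sum zero. Let $P_B$ be the orthogonal projection onto $V_B$.

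\begin{definition}
A graphon game $\mathcal G$ consists of a probability space $(T,\Sigma,\mu)$ of types, a measurable graphon $W:T^2\to[0,1]$, a measurable map $b:T\to\R^S$ and an $S\times S$ matrix $M$. A player of type $t$ who chooses $a$ under the local aggregate $e\in\R^S$ receives
\[
U(t,a,e)=\ip{a,\,b(t)+Me}.
\]
A strategy profile is a measurable map $f$ from $T$ to the probability vectors on $S$. Put
\[
\mathbb Wf(t)=\int W(t,s)f(s)\,d\mu(s),\qquad u_f(t)=b(t)+M\mathbb Wf(t).
\]
For $\kappa\ge0$, let $B_\kappa(t)$ be the set of actions whose coordinate in $u_f(t)$ is within $\kappa$ of the largest, and let $B(t)=B_0(t)$. The profile $f$ is a \emph{Nash equilibrium} if $f(t)$ is supported in $B(t)$ for a.e.\ $t$. It is \emph{mixed} if $f(t)$ is nondegenerate on a set of positive measure.
\end{definition}

This is the model of \citet{Otsuka} with the simplex as strategy set and bilinear utility. Atoms are allowed, and finite $T$ gives a stochastic block model.

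Given an equilibrium $f$, let $V$ be the space of $z\in L^2(\mu,\R^S)$ with $z(t)\in V_{B(t)}$ a.e. Let $V_*\subset\R^S$ be the sum of the spaces $V_B$ over all $B$ with $\mu\{t:B(t)=B\}>0$.

\begin{definition}
An equilibrium $f$ is \emph{regular} if:
\begin{enumerate}
\item[R.1] the support of $f(t)$ equals $B(t)$ for a.e.\ $t$;
\item[R.2] the operator $z\mapsto\big(P_{B(t)}M\mathbb Wz(t)\big)_{t\in T}$ is injective on $V$;
\item[R.3] for some $\kappa>0$, $P_{B_\kappa(t)}M$ maps $V_*$ onto $V_{B_\kappa(t)}$ for a.e.\ $t$.
\end{enumerate}
\end{definition}

Conditions R.1 and R.2 are the usual quasi-strictness and nondegeneracy, and they place no restriction on stability. Condition R.3 says that the mixing players can influence every near-tie. It is often automatic.

\begin{lemma}\label{lem:R3}
Let $M$ be symmetric. Then R.1 and R.2 imply R.3 if $T$ is finite, or if $f(t)$ has full support on a set of positive measure. The latter holds for every mixed equilibrium when $q=2$.
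\end{lemma}
\begin{proof}
Suppose $\mu\{t:B(t)=B\}>0$ and $P_BMV_*\ne V_B$. Then some nonzero $v\in V_B$ has $Mv\perp V_*$, and $z(t)=v1_{\{B(t)=B\}}$ violates R.2. Hence $P_BMV_*=V_B$. If $T$ is finite, take $\kappa$ so small that $B_\kappa=B_0$. In the other case, take $B=S$ and compose with $P_{B_\kappa(t)}$.
\end{proof}

\subsection{Sampled network games}

\begin{definition}
In the sampled game $\mathcal G_n$, types $t_1,\dots,t_n$ are drawn independently from $\mu$. Each pair $\{i,j\}$ is then linked independently with probability $W(t_i,t_j)$, giving a symmetric adjacency matrix $A$ with zero diagonal. At a profile $x\in S^n$, player $i$ receives $U(t_i,x_i,\frac1n(Ax)_i)$, where $(Ax)_i=\sum_jA_{ij}x_j$.
\end{definition}

To compare $x$ with $f$, fix any sequence of measurable functions $\varphi_k:T\to[-1,1]$ and put
\[
\rho(x,f)=\sum_{k\ge1}2^{-k}\Big|\frac1n\sum_i\varphi_k(t_i)x_i-\int\varphi_kf\,d\mu\Big|.
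\]
For a suitable sequence on a standard type space, $\rho\to0$ is weak convergence of the joint distribution of types and actions.

\begin{remark}\label{rem:perturb}
In the notion of convergence used by \citet{Otsuka}, utilities may vary along the sequence, provided they converge in the supremum norm for a.e.\ agent. His proofs show that the regrets of the approximating profiles tend to zero a.e. Replace the utility $v$ of a player with regret $h$ by
\[
\max\big\{-1,\ \min\{v(a,e),\ \max\nolimits_{a'}v(a',e)-h\}\big\}.
\]
This moves $v$ by at most $h$ and makes her action optimal. Thus his question has a positive answer when payoffs may be adjusted. No such adjustment is made below.
\end{remark}

\section{Existence results}\label{sec:exist}

We impose two assumptions on the game.
\begin{enumerate}
\item[A.1] $W$ is symmetric, and $w\le W\le1-w$ for some $w>0$.
\item[A.2] $M$ is symmetric, and $\ip{a-a',M(a-a')}\ne0$ for all distinct $a,a'\in S$.
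\end{enumerate}
Symmetry makes $\mathcal G_n$ a potential game. Adding a constant to a column of $M$ does not change incentives, so symmetry of $M$ is no restriction when $q=2$. The matrix $M$ may be indefinite.

\begin{theorem}\label{thm:main}
Let $\mathcal G$ satisfy A.1 and A.2, and let $f$ be a regular mixed equilibrium. There is $\alpha>0$ such that, whp, $\mathcal G_n$ has at least $e^{\alpha n}$ profiles $x\in S^n$ with the following properties:
\begin{enumerate}
\item every player loses at least $\alpha/\sqrt n$ by switching to any other action, so $x$ is a strict Nash equilibrium;
\item $\rho(x,f)\le n^{-1/3}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:final}.
\end{proof}

Two consequences for the Erd\H os--R\'enyi graph $G(n,p)$ follow at once.

\begin{corollary}
Fix $k\ge2$ and $p\in(0,1)$. There is $\alpha>0$ such that, whp, $G(n,p)$ has $e^{\alpha n}$ partitions into $k$ labeled parts of sizes $n/k+O(n^{2/3})$ in which every vertex has at least $\alpha\sqrt n$ more neighbors in its own part than in any other part.
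\end{corollary}
\begin{proof}
Take one type, $W=p$, $b=0$, and $M$ the identity matrix. The uniform equilibrium is regular by Lemma \ref{lem:R3}.
\end{proof}

\begin{corollary}
Fix $p,\theta\in(0,1)$. Whp, $G(n,p)$ has a set of $\theta n+O(n^{2/3})$ vertices such that each member has more than a fraction $\theta$ of its neighbors in the set, and each nonmember has less than a fraction $\theta$.
\end{corollary}
\begin{proof}
Take one type, $W=p$, $b=0$, $M=\operatorname{diag}(1-\theta,\theta)$ and $f=(\theta,1-\theta)$.
\end{proof}

Thus two conventions can coexist at every threshold, in a network that has no communities. The following examples show that A.1, A.2 and regularity cannot simply be omitted. In each, $b=0$.

\begin{example}
Take one type, $W=1$, two actions and $M$ the identity. If both actions are used on the complete graph, a member of a weakly smaller group gains by switching. Only the consensus profiles are pure equilibria, so the regular equilibrium $(1/2,1/2)$ is not approximated.
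\end{example}

\begin{example}
Take one type, $W=1/2$, and the antisymmetric rock-paper-scissors matrix. The uniform equilibrium is regular. At any profile, the payoffs of all players sum to zero, and so do the three payoffs available to any one player. In a pure equilibrium all these numbers must therefore vanish. Every neighborhood is then split equally among the three actions, so every degree is divisible by $3$. Whp there is no pure equilibrium.
\end{example}

\begin{example}
Take $T=[0,1]$, $W=1/2$, two actions and $M$ the identity. Code the actions as $\pm1$. The profile that plays $1$ on $[0,1/2]$ and $-1$ elsewhere is an irregular equilibrium. Let $x^0$ be the profile it prescribes in $\mathcal G_n$, and put $X=A-\E A$.

By the central limit theorem and Chebyshev's inequality, whp a positive fraction of the players of each sign have $x_i^0(Xx^0)_i\le-\sqrt n/2$. Suppose $x$ differs from $x^0$ in a sufficiently small fraction of places. By T.1, there is a player of each sign with $x_i(Xx)_i\le-\sqrt n/4$. Since $x_i(Ax)_i=x_i(Xx)_i+(x_i\sum_jx_j-1)/2$, one of these two players is not best responding. Hence whp no pure equilibrium is close to $x^0$.
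\end{example}

\section{Characterization of Nash equilibria in stochastic block models}\label{sec:char}
\subsection{Setup}

In this section $T$ is finite and every type has positive probability. For $x\in S^n$, let $f_x(t)$ be the distribution of actions among the players of type $t$. Let $NE(\mathcal G)$ be the equilibrium set of $\mathcal G$. Let $PE_n$ and $SE_n$ be the sets of $f_x$ for which $x$ is, respectively, a pure and a strict pure equilibrium of $\mathcal G_n$.

\subsection{Characterization results}

\begin{lemma}\label{lem:generic}
Fix $\mu$, $W$ and a symmetric $M$. For Lebesgue-a.e.\ $b\in\R^{T\times S}$, the game has finitely many equilibria, and all are regular.
\end{lemma}
\begin{proof}
Fix supports $(S_t)_{t\in T}$. An equilibrium with these supports solves the linear system $P_{S_t}u_f(t)=0$, $t\in T$, on an affine space parallel to $\prod_tV_{S_t}$. If the system is singular, it is solvable only for $b$ in a proper affine subspace. Otherwise it has one solution, which does not depend on the coordinates $b_a(t)$ with $a\notin S_t$. A tie with such an action then confines $b$ to a hyperplane. Outside finitely many null sets, R.1 and R.2 hold, and Lemma \ref{lem:R3} gives R.3.
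\end{proof}

\begin{theorem}\label{thm:char}
Assume A.1 and A.2. For Lebesgue-a.e.\ $b$, the following are equivalent for every strategy profile $f$:
\begin{enumerate}
\item $f$ is a Nash equilibrium of $\mathcal G$.
\item Every neighborhood of $f$ meets $SE_n$ whp.
\item Every neighborhood $O$ of $f$ satisfies $\limsup_n\Pr(O\cap PE_n\ne\emptyset)>0$.
\end{enumerate}
Moreover, $PE_n$ and $SE_n$ converge in probability to $NE(\mathcal G)$ in Hausdorff distance.
\end{theorem}
\begin{proof}
Take $b$ as in Lemma \ref{lem:generic}.

$1\Rightarrow2$: If $f$ is mixed, apply Theorem \ref{thm:main} with the indicators of the types among the $\varphi_k$. If $f$ is pure, it is strict by R.1. At the profile $x_i=f(t_i)$, Hoeffding's inequality shows that whp all local aggregates are within $o(1)$ of $\mathbb Wf(t_i)$. So $x$ is a strict equilibrium.

$2\Rightarrow3$: This is immediate.

$3\Rightarrow1$: Suppose $f(t)$ gives positive weight to an action $a\notin B(t)$. By T.1, whp every profile $x$ satisfies
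\[
\sum_i\Big|\frac1n(Ax)_i-\frac1n\sum_jW(t_i,t_j)x_j\Big|^2\le C.
\]
If $f_x$ is close to $f$, all but boundedly many players therefore face an aggregate close to $\mathbb Wf(t_i)$. A positive fraction of the players have type $t$ and play $a$, so one of them is not best responding. Thus some neighborhood of $f$ misses $PE_n$ whp.

The last assertion follows because $NE(\mathcal G)$ is finite and the space of strategy profiles is compact.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Three questions are left open. First, the rock-paper-scissors example shows that some condition on $M$ is needed, but we do not know the exact class of matrices for which Theorem \ref{thm:main} holds. Second, we do not treat sparse sampling, or pure equilibria in which some types are arbitrarily close to indifference. Third, the proof gives a very small constant $\alpha$ and no efficient way to find the equilibria. The hardness results of \citet{HS} for stable local optima suggest that finding them may be difficult.

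\section{Appendix}

\subsection{Conventions}

Fix $\mathcal G$ and $f$ as in Theorem \ref{thm:main}, and $\kappa$ as in R.3. After rescaling $b$ and $M$, assume $\|M\|\le1$. Let $m=\dim V_*\ge1$, and fix an orthonormal basis of $V_*$.

The letters $c,C$ denote positive constants that depend only on $\mathcal G$, $f$ and $\kappa$, and may change from line to line. The parameter $\eps>0$ is fixed and sufficiently small in terms of these data, and
\[
\gamma=\eps^{1.2}.
\]
The number $n$ is large in terms of all other parameters.

For actions $(x_i)_{i\in I}$ and vectors $\zeta_i\in\R^m$, put
\[
\cor(x,\zeta)=\frac1n\sum_{i\in I}x_i\zeta_i^\top\in\R^{S\times m}.
\]
A linear map $R:\R^m\to V_*$ is regarded as an $S\times m$ matrix. It is \emph{$\sigma$-invertible} if $|Ry|\ge\sigma|y|$ for all $y$.

\subsection{Near-equilibria in a block model}

Let $I\subset\{1,\dots,n\}$ be divided into a fixed number of blocks $I_\ell$. For $i<j$ in $I$, let $A'_{ij}=A'_{ji}$ be independent Bernoulli variables. Their means $W'_{ij}$ lie in $[w/2,1-w/2]$ and depend only on the blocks of $i$ and $j$. Put $J_{ij}=(A'_{ij}-W'_{ij})/\sqrt n$ and $J_{ii}=0$, and define
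\[
H(x)=\sum_{i<j}J_{ij}\ip{x_i,Mx_j},\qquad h_i(x)=M(Jx)_i.
\]

Let $\mathcal X$ be the set of profiles on $I$ in which exactly $N_\ell(a)$ members of $I_\ell$ play $a$. We assume that $N_\ell$ is supported on a set $S_\ell$ with $V_{S_\ell}\subset V_*$, and that $N_\ell(a)/n$ stays bounded away from zero for $a\in S_\ell$. We also assume that, for every unit vector $v\in V_*$, there is a partition $S=S'\cup S''$ such that
\begin{equation}\label{eq:mix}
v_a-v_{a'}\ge c\quad(a\in S',\ a'\in S''),\qquad \sum_\ell\frac{N_\ell(S')N_\ell(S'')}{n|I_\ell|}\ge c.
\end{equation}
In this subsection, the constants and the required smallness of $\eps$ do not otherwise depend on the blocks. Only the speed at which probabilities converge does.

\begin{proposition}\label{prop:block}
Let $\zeta$ be uniform on $\{\pm1\}^{n\times m}$ and independent of $A'$. There is a nonrandom $\eps^{1.02}$-invertible $R$ such that, whp, there are $x\in\mathcal X$ and $\lambda_\ell\in V_{S_\ell}$ satisfying:
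\begin{enumerate}
\item[(a)] $\ip{x_i-a,h_i(x)+\lambda_\ell}\ge\gamma$ for all $i\in I_\ell$ and $a\in S_\ell\setminus\{x_i\}$, apart from at most $\eps^{2.34}n$ players $i$, for whom the lower bound is $-3q\gamma$;
\item[(b)] $|\lambda_\ell|^2\le C+C\max_{a\in S_\ell}N_\ell(a)^{-1}\sum_{i\in I_\ell}|h_i(x)|^2$;
\item[(c)] $\max_i|(Jx)_i|\le\eps^{0.6}\sqrt n$;
\item[(d)] $|\cor(x,\zeta)-R|\le\eps^{1.04}$.
\end{enumerate}
\end{proposition}

We need three lemmas. Let $H^*=\max_{\mathcal X}H$, and let $\mathcal L_\Delta=\{x\in\mathcal X:H(x)\ge H^*-\Delta n\}$. The first lemma bounds the number of near-maximizers. What matters is that its exponent exceeds $1/2$.

\begin{lemma}\label{lem:entropy}
For every fixed $\Delta\in(0,c]$, whp $|\mathcal L_\Delta|\le\exp(\Delta^{0.64}n)$.
\end{lemma}
\begin{proof}
A \emph{labeled set} is a set $D\subset I$ with a pair of distinct actions attached to each member. A family of profiles \emph{shatters} it if all $2^{|D|}$ selections from these pairs occur as restrictions to $D$.

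Every family $\mathcal L$ shatters at least $|\mathcal L|$ labeled sets; compare \citet{HL}. To see this by induction on $|I|$, split $\mathcal L$ according to one coordinate. A labeled set on the other coordinates that is shattered by $r\ge1$ of the pieces yields $1+\binom r2\ge r$ labeled sets shattered by $\mathcal L$.

Put $\theta=\Delta^{0.65}$ and $d=\lceil\theta n\rceil$. We show that whp $\mathcal L_\Delta$ shatters no set $D$ of size $d$ whose members all carry the same pair $\{a,a'\}$. It then shatters no labeled set of size $q^2d$. Hence $\log|\mathcal L_\Delta|\le Cd\log(1/\theta)\le\Delta^{0.64}n$.

Fix $D,a,a'$. For $X\subset D$, let $F(X)$ be the maximum of $H$ over the profiles in $\mathcal X$ that equal $a'$ on $X$ and $a$ on $D\setminus X$. If $D$ is shattered, then $F$ has oscillation at most $\Delta n$.

Condition on the entries of $J$ outside $D\times D$. Let $J,\hat J$ be two independent completions, with functions $F,\hat F$. Their difference involves only the entries inside $D\times D$. For disjoint $X,Y\subset D$,
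\[
(F-\hat F)(X\cup Y)-(F-\hat F)(X)-(F-\hat F)(Y)+(F-\hat F)(\emptyset)
=\ip{a-a',M(a-a')}\sum_{i\in X,\,j\in Y}(J-\hat J)_{ij}.
\]
If both oscillations are at most $\Delta n$, then by A.2 every such double sum has absolute value at most $C\Delta n$.

Let $r=\lceil C_1\log(1/\theta)\rceil$, where $C_1$ is a large constant. Choose disjoint $D_0,\dots,D_r\subset D$ with $|D_0|=\lfloor d/2\rfloor$ and $|D_k|=\lfloor d/2r\rfloor$ for $k\ge1$. The sums $\sum_{j\in D_k}(J-\hat J)_{ij}$, for $i\in D_0$ and $k\ge1$, are independent. By the central limit theorem, each exceeds $c\sqrt{\theta/r}$ in absolute value with probability at least $1/2$. Except with probability $e^{-crd}$, there is a $k$ for which a quarter of them do. Choosing $X\subset D_0$ according to sign and $Y=D_k$ then gives a double sum of size at least $c\theta^{3/2}n/\sqrt r>C\Delta n$.

The conditional probability that $F$ has oscillation at most $\Delta n$ is therefore at most $e^{-crd/2}$. For large $C_1$, this beats the $q^2\binom nd$ choices of $D,a,a'$.
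\end{proof}

The second lemma shows that near-maximizers respond to a random field in every direction of $V_*$. Let $g_i$, $i\in I$, be independent standard Gaussian vectors in $\R^m$, independent of $J$. Let $P$ be the orthogonal projection onto $V_*$, identified with $\R^m$, and put
\[
X(x)=\frac1n\sum_{i\in I}(Px_i)g_i^\top\in\R^{m\times m}.
\]

\begin{lemma}\label{lem:response}
There are a nonrandom $c\eps$-invertible matrix $X_*$ and a random $y\in\mathcal X$ such that $y\in\mathcal L_{C\eps^2}$ whp and $X(y)-X_*\to0$ in probability.
\end{lemma}
\begin{proof}
\emph{Step 1: a Gibbs measure.} Let $r_0=c_1\eps$, where the small constant $c_1$ is chosen in Step 3. Take a smooth $\psi:\R\to\R$ with $\psi(0)=0$ and $0\le\psi'\le\eps$, such that $\psi'=\eps$ on $(-\infty,r_0]$ and $\psi'=0$ on $[2r_0,\infty)$. Write $X^s=(X+X^\top)/2$ and $G(X)=\operatorname{tr}\psi(X^s)$. Then $G\le C\eps^2$, and $\nabla G(X)=\psi'(X^s)$ is bounded and Lipschitz.

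With $\beta=\eps^{-2}$ and $Z\in\R^{m\times m}$, define
\[
\mathcal H_Z(x)=H(x)+nG(X(x))+n\ip{Z,X(x)},\qquad \Phi(Z)=\frac1{\beta n}\log\sum_{x\in\mathcal X}e^{\beta\mathcal H_Z(x)}.
\]
The function $\E\Phi$ is smooth and $C$-Lipschitz. Let $Z_*$ maximize $\E\Phi(Z)-\eps^{-4}|Z|^2$. Let $\nu$ be the probability measure on $\mathcal X$ proportional to $e^{\beta\mathcal H_{Z_*}}$, and draw $y$ from $\nu$. The first-order condition gives
\[
X_*:=\E X(y)=2\eps^{-4}Z_*,\qquad\text{so}\quad|Z_*|\le C\eps^4.
\]

By T.3 and the Gaussian Poincar\'e inequality, $\Var\Phi(Z)=O(1/n)$ for bounded $Z$. Hence the maximality of $Z_*$ gives, for each fixed $Z$,
\[
\sum_x\nu(x)e^{\beta n\ip{Z,X(x)-X_*}}\le\exp\big(\beta n[\eps^{-4}|Z|^2+o(1)]\big),
\]
where $o(1)$ is in probability. Apply Markov's inequality with $Z$ a small multiple, of either sign, of a coordinate matrix. This shows that $X(y)-X_*\to0$ in probability.

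A maximizer $x^*$ of $H$ can be chosen independently of $g$. Then $X(x^*)\to0$ in probability, and $\mathcal H_{Z_*}(x^*)=H^*+o(n)$. Whp, $\mathcal H_{Z_*}(y)\ge\max\mathcal H_{Z_*}-(1+\log q)n/\beta$. The bounds on $G$ and $Z_*$ now give $y\in\mathcal L_{C\eps^2}$.

\emph{Step 2: a variance bound.} We claim that every unit vector $v\in V_*$ satisfies
\begin{equation}\label{eq:susc}
\frac\beta n\sum_{i\in I}\E\Var_\nu\ip{v,x_i}\ge c.
\end{equation}
Take $S',S''$ from \eqref{eq:mix} and put $F_i=\nu(x_i\in S')$. Then $\Var_\nu\ip{v,x_i}\ge c\,\iota(F_i)$.

Fix distinct $i,i'\in I_\ell$. Let $\mathcal A$ be the $\sigma$-algebra generated by all of $J$ and $g$ except rows $i,i'$ of $J$ and the vectors $g_i,g_{i'}$. By exchangeability within $I_\ell$, the variables $F_i$ and $F_{i'}$ have the same conditional mean $\bar F$ given $\mathcal A$, and
\[
\frac{N_\ell(S')N_\ell(S'')}{|I_\ell|^2}\le\E\,\nu(x_i\in S',\,x_{i'}\in S'')\le\E\min(\bar F,1-\bar F)\le2\,\E\iota(\bar F).
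\]

Changing one entry of $A'$ changes $\mathcal H_{Z_*}$ by at most $1/\sqrt n$, uniformly in $x$. It therefore changes the log-odds of $F_i$ by at most $2\beta/\sqrt n$, and $F_i$ by at most $C\beta\iota(F_i)/\sqrt n$. Similarly, the gradient of $F_i$ in $(g_i,g_{i'})$ has norm at most $C\beta\iota(F_i)$.

Let $\E_g$ denote integration over these two vectors. By T.4,
\[
\iota(\E_gF_i)=\E_g\iota(F_i)+\Var_gF_i\le C\beta\,\E_g\iota(F_i).
\]
Apply Lemma \ref{lem:iso} to $\E_gF_i$ as a function of the at most $2n$ entries in the two rows. We obtain $\iota(\bar F)\le C\beta\,\E[\iota(F_i)\mid\mathcal A]$. Summing over $i$ and using \eqref{eq:mix} proves \eqref{eq:susc}.

\emph{Step 3: invertibility.} Suppose $v$ is a unit eigenvector of $X_*^s$ with eigenvalue $r\le r_0$. Then $\nabla G(X_*)v=\eps v$. Gaussian integration by parts gives
\[
r=\ip{v,X_*v}=\frac\beta n\sum_i\E\operatorname{Cov}_\nu\Big(\ip{v,x_i},\ \ip{Px_i,(\nabla G(X(x))+Z_*)v}\Big).
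\]
By Step 1, replacing $X(x)$ by $X_*$ changes the right side by $o(1)$, and dropping $Z_*$ changes it by at most $C\eps^2$. Thus \eqref{eq:susc} gives $r\ge c\eps-C\eps^2-o(1)$. The constant $c$ does not depend on $c_1$, so this is a contradiction if $c_1$ is small. All eigenvalues of $X_*^s$ therefore exceed $r_0$, and $X_*$ is $r_0$-invertible.
\end{proof}

The third lemma shows that few players are marginal at an approximate local maximum. Write $d_H$ for Hamming distance.

\begin{lemma}\label{lem:marginal}
Whp the following holds. If $x\in\mathcal X$ satisfies
\begin{equation}\label{eq:slope}
H(z)\le H(x)+\gamma\,d_H(z,x)\quad\text{for all }z\in\mathcal X,
\end{equation}
then there are $\lambda_\ell\in V_{S_\ell}$ satisfying (a) and (b) of Proposition \ref{prop:block}.
\end{lemma}
\begin{proof}
A \emph{cycle} is a tuple $o=(i_1,\dots,i_k)$ of $k\ge2$ players of one block who use distinct actions $a_1,\dots,a_k$. Rotating it moves $i_s$ to $a_{s+1}$, with indices modulo $k$. This keeps the profile in $\mathcal X$. Put $e_s=a_{s+1}-a_s$, and define the \emph{gain} of the cycle as $\sum_s\ip{e_s,h_{i_s}(x)}$. By \eqref{eq:slope}, every gain is at most $q\gamma+o(1)$. Call a cycle \emph{soft} if its gain is at least $-q\gamma$.

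\emph{Step 1: two estimates.} Consider $N$ disjoint cycles with the same sequence of actions. Define a symmetric $N\times N$ matrix $K$ with zero diagonal by
\[
K_{oo'}=\sum_{s,s'}J_{i_si'_{s'}}\ip{e_s,Me_{s'}}.
\]
Whp, simultaneously for all such collections of tuples with $N\ge\sqrt n$ and all sequences of actions,
\begin{equation}\label{eq:K}
\|K\|\le C\sqrt{(N/n)\log(en/N)},\qquad |K|^2\ge cN^2/n.
\end{equation}
The first bound follows from T.1 and a union bound over principal submatrices of $J$. For the second, the variables $\sqrt nK_{oo'}$ are bounded and independent over unordered pairs. By A.2 their second moments are at least $c$. Hoeffding's inequality gives failure probability $e^{-cN^2}$, while there are at most $Cn^{qN}$ choices.

\emph{Step 2: there are few disjoint soft cycles.} Let $\theta=\gamma^{1.97}$. Suppose there are $N=\lceil\theta n\rceil$ disjoint soft cycles with the same sequence of actions. Rotate a subcollection with indicator vector $\omega$. Then $H$ changes by the sum of the gains, plus $\frac12\omega^\top K\omega$, plus $o(1)$ per cycle. So \eqref{eq:slope} implies
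\begin{equation}\label{eq:upper}
\omega^\top K\omega\le C\gamma\sum_o\omega_o\quad\text{for all }\omega\in\{0,1\}^N.
\end{equation}

Put $r=\theta^{0.01}$. Averaging over subcollections of size $N'=\lceil rN\rceil$, we find one whose matrix $K'$ satisfies $\mathbf 1^\top K'\mathbf 1\ge-2r^2N\|K\|$. Take a centered Gaussian vector with covariance $\mathrm{Id}+K'/\|K'\|$, and let $\omega$ indicate its positive coordinates. For $o\ne o'$,
\[
\E\,\omega_o\omega_{o'}=\frac14+\frac1{2\pi}\arcsin\frac{K'_{oo'}}{\|K'\|}.
\]
Since $s\arcsin s\ge s^2$, the estimates \eqref{eq:K} give
\[
\frac{\E\,\omega^\top K'\omega}{N'}\ge\frac{\mathbf 1^\top K'\mathbf 1}{4N'}+\frac{|K'|^2}{2\pi N'\|K'\|}\ge c\sqrt{\frac{r\theta}{\log(1/\theta)}}-Cr\sqrt{\theta\log(1/\theta)}.
\]
The second term is negligible compared with the first, and $\sqrt{r\theta}=\gamma^{0.99485}$. This contradicts \eqref{eq:upper} for small $\gamma$.

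Consequently, a maximal collection of disjoint soft cycles covers a set $D$ of at most $C\theta n\le\eps^{2.34}n$ players.

\emph{Step 3: the multipliers.} Put $\gamma_i=\gamma$ for $i\notin D$ and $\gamma_i=-3q\gamma$ for $i\in D$. For distinct $a,a'\in S_\ell$, give the arc $(a,a')$ the weight
\[
\max\{\ip{a'-a,h_i(x)}+\gamma_i:\ i\in I_\ell,\ x_i=a\}.
\]
Every directed cycle of arcs has negative weight. Indeed, if its maximizing players avoid $D$, they form a cycle that is not soft. If they meet $D$, the weight is at most $q\gamma+o(1)+(q-1)\gamma-3q\gamma$.

Hence there is a potential $\lambda_\ell\in V_{S_\ell}$ such that the weight of each arc $(a,a')$ is at most $\ip{a-a',\lambda_\ell}$. This is (a). It also gives $\ip{a'-a,\lambda_\ell}\le2|h_i(x)|+3q\gamma$ for every $i\in I_\ell$ who plays $a$, which implies (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
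Let $\Delta=C\eps^2$ and $y\in\mathcal L_\Delta$ be given by Lemma \ref{lem:response}. Let $x$ maximize $H(\cdot)-\gamma d_H(\cdot,y)$ over $\mathcal X$. Then $x\in\mathcal L_\Delta$, $d_H(x,y)\le\Delta n/\gamma\le C\eps^{0.8}n$, and \eqref{eq:slope} holds. Lemma \ref{lem:marginal} gives (a) and (b). By Lemma \ref{lem:entropy}, whp $\log|\mathcal L_{3\Delta}|\le C\eps^{1.28}n$.

For (c), let $\mathcal L^{(i)}$ be the set $\mathcal L_{2\Delta}$ computed after setting row and column $i$ of $J$ to zero. This operation changes $H$ by at most $\sqrt n$, so $\mathcal L_\Delta\subset\mathcal L^{(i)}\subset\mathcal L_{3\Delta}$. Since $\mathcal L^{(i)}$ is independent of row $i$, Hoeffding's inequality and a union bound give $\max_i|(Jx)_i|\le C\eps^{0.64}\sqrt n$.

For (d), note that $\mathcal L_\Delta$ is independent of $g$. For two fixed profiles at distance at most $C\eps^{0.8}n$, each entry of the difference of their matrices $X$ is a centered Gaussian with variance at most $C\eps^{0.8}/n$. A union bound over pairs in $\mathcal L_\Delta$ gives, whp,
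\[
|X(x)-X(y)|\le C\sqrt{\eps^{0.8}\eps^{1.28}}=C\eps^{1.04}.
\]
The vector $x_i-Px_i$ depends only on the block of $i$, because $V_{S_\ell}\subset V_*$. Regarding $X_*$ as a map into $V_*$, we conclude that whp $|\cor(x,g)-X_*|\le C\eps^{1.04}$.

Finally, put $\Lambda=\eps^{-0.01}$. Given $g$, draw the coordinates of $\zeta_i$, $i\in I$, as independent signs whose means are the coordinates of $g_i/\Lambda$ truncated to $[-1,1]$. Draw the other rows uniformly. Then $\zeta$ is uniform and independent of $A'$. By Hoeffding's inequality and the Gaussian tail bound, whp
\[
|\cor(x,\zeta)-\cor(x,g)/\Lambda|\le Ce^{-\Lambda^2/4}.
\]
The map $R=X_*/\Lambda$ is $c\eps^{1.01}$-invertible, and $|\cor(x,\zeta)-R|\le C\eps^{1.05}$. This proves (d).
\end{proof}

\subsection{One round of repair}

Fix the types, and call $x\in S^n$ \emph{admissible} if $x_i\in B_\kappa(t_i)$ for all $i$. For a symmetric matrix $Q$ with zero diagonal, define the scaled payoff vector of player $i$ and her \emph{shortfall} at level $s$ by
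\[
\pi_i(x,Q)=\sqrt n\,b(t_i)+n^{-1/2}M(Qx)_i,\qquad
d_i(x,Q,s)=\max_{a\in B_\kappa(t_i)\setminus\{x_i\}}\big(s-\ip{x_i-a,\pi_i(x,Q)}\big)_+.
\]
An empty maximum is zero. A set $\mathcal F$ of admissible profiles is \emph{$(R,\theta)$-steerable} if, for at least half of all $\zeta\in\{\pm1\}^{n\times m}$, some $x\in\mathcal F$ has $|\cor(x,\zeta)-R|\le\theta$.

Let $Y$ be a symmetric matrix with zero diagonal and independent entries above it. Each equals $1$ or $-1$ with probability $p/2$, and $0$ otherwise. Given $Q$, a fixed adjacency matrix $A^-$ and $\Pi'\in[1/2,1]$, put
\begin{equation}\label{eq:update}
Q^+_{ij}=Q_{ij}+\Pi'\big[\tfrac12Y_{ij}-(Y_{ij}^2-p)(A^-_{ij}-\tfrac12)\big]\qquad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:steer}
Let $p,\tau,\delta\in(0,1/2]$ and $\Gamma>0$, and put $K=\Gamma^2/p$. Let $R$ be $\sigma$-invertible and let $\mathcal F$ be $(R,\theta)$-steerable. Suppose that
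\[
\theta^+:=\theta+C\sqrt{\delta\log(1/\delta)}+n^{-1/3}\le c\sigma,\qquad \delta K\le c\tau^2\sigma^2,\qquad 1\le K\le\Gamma\sqrt n,
\]
and that every $x\in\mathcal F$ satisfies
\[
\sum_id_i(x,Q,s)^2\le\delta\Gamma^2n,\qquad\max_id_i(x,Q,s)\le cp\tau\sigma\sqrt n.
\]
Write $d_i^+(x)=d_i(x,Q^+,s-2\Gamma)$. Then, with probability at least $1-Cn^{-1/2}$, the set
\[
\Big\{x\in\mathcal F:\ \sum_id_i^+(x)^2\le C\Gamma^2e^{-cK}n+C\sqrt n\Big\}
\]
is $((1-\tau)R,\theta^+)$-steerable. If $K\ge(\log n)^2$, the same is true of $\{x\in\mathcal F:d^+(x)=0\}$.
\end{lemma}
\begin{proof}
\emph{Step 1: a common pattern.} For $x\in\mathcal F$, put $k_i=\lfloor d_i(x,Q,s)/\Gamma\rfloor$ and $D=\{i:k_i\ge1\}$. The \emph{pattern} of $x$ consists of $(k_i)_i$ and $(x_i)_{i\in D}$. Since $\sum_ik_i\le\sum_ik_i^2\le\delta n$, there are at most $\exp(C\delta\log(1/\delta)n)$ patterns. Hence, for some pattern with class $\mathcal F'\subset\mathcal F$, the function
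\[
F(\zeta)=\min_{x\in\mathcal F'}|\cor(x,\zeta)-R|
\]
is at most $\theta$ with probability at least $\frac12\exp(-C\delta\log(1/\delta)n)$.

Changing one row of $\zeta$ changes $F$ by at most $C/n$. McDiarmid's inequality, applied to both tails, shows that
\begin{equation}\label{eq:F}
F(\zeta)\le\theta+C\sqrt{\delta\log(1/\delta)}+n^{-0.4}
\end{equation}
with probability at least $1-n^{-2}$. Let $x(\zeta)\in\mathcal F'$ attain the minimum.

\emph{Step 2: a coupling.} By R.3, for each $j\in D$ there is $v_j\in V_*$ with $|v_j|\le C$ and $P_{B_\kappa(t_j)}Mv_j=P_{B_\kappa(t_j)}x_j$. Thus $\ip{x_j-a,Mv_j}=1$ for all $a\in B_\kappa(t_j)\setminus\{x_j\}$. Put
\[
\omega_j=\frac{8mk_j\Gamma}{\Pi'\tau p\sqrt n}\,R^{-1}v_j\in\R^m.
\]
These vectors depend only on the pattern. The hypotheses give $|\omega_j|\le1$ and $p\sum_j|\omega_j|^2\le1/4$.

For $1\le r\le m$, use the intermediate value theorem to choose $s_{jr}\in[-\pi/2,\pi/2]$ with
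\[
\sin s_{jr}=\omega_{jr}(1-p+p\cos s_{jr}).
\]
Then $|s_{jr}|\le2|\omega_{jr}|$, so $L_r:=\prod_{j\in D}(1-p+p\cos s_{jr})\ge1/2$. For $i\notin D$, define
\[
\chi_{ir}=\frac1{2L_r}\sin\Big(\sum_{j\in D}s_{jr}Y_{ji}\Big).
\]
This is an odd function of $(Y_{ji})_{j\in D}$ with values in $[-1,1]$. Computing characteristic functions gives $\E[Y_{ji}\chi_{ir}]=p\omega_{jr}/2$. For $i\in D$, put $\chi_{ir}=0$.

Let $\zeta'$ be uniform and independent of $Y$. Construct the rows of $\zeta$ independently as follows. With probability $1-\tau$, set $\zeta_i=\zeta'_i$. Otherwise, draw $\zeta_i$ with density $1+\frac1m\sum_r\zeta_{ir}\chi_{ir}$ relative to the uniform law. Then $\zeta$ is uniform, and conditionally on $\zeta$:
\begin{itemize}
\item the rows $\zeta'_i$ are independent, with means $(1-\tau)\zeta_i$;
\item the columns $(Y_{ji})_{j\in D}$, $i\notin D$, are independent, and have densities $1+\frac\tau m\sum_r\zeta_{ir}\chi_{ir}\le2$ relative to their original laws;
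\item the other entries of $Y$ keep their original laws and are independent of these columns.
\end{itemize}
By oddness, $\E[Y_{ji}^2\mid\zeta]=p$. Therefore, for $j\in D$ and $i\notin D$,
\begin{equation}\label{eq:push}
\E[Q^+_{ji}-Q_{ji}\mid\zeta]=\frac{2k_j\Gamma}{\sqrt n}\ip{\zeta_i,R^{-1}v_j}.
\end{equation}

\emph{Step 3: the new shortfalls.} Condition on a $\zeta$ satisfying \eqref{eq:F}, and let $x=x(\zeta)$. By Hoeffding's inequality, $|\cor(x,\zeta')-(1-\tau)R|\le\theta^+$ with probability at least $1-n^{-2}$.

For $j\in D$, formula \eqref{eq:push} shows that the conditional mean of $\pi_j(x,Q^+)-\pi_j(x,Q)$ is
\[
2k_j\Gamma\,M\big(\cor(x,\zeta)+O(\delta)\big)R^{-1}v_j=2k_j\Gamma\big(Mv_j+O(\theta^+/\sigma)\big).
\]
The term $O(\delta)$ accounts for the omitted columns in $D$. Since $\theta^+\le c\sigma$, this mean raises the advantage of $x_j$ over each other action in $B_\kappa(t_j)$ by at least $k_j\Gamma$.

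Let $N_i$ be twice the norm of $\pi_i(x,Q^+)-\pi_i(x,Q)$, after subtracting its conditional mean when $i\in D$. Since $d_i(x,Q,s)<(k_i+1)\Gamma$, every player satisfies
\[
d_i^+(x)\le(N_i-\Gamma)_+.
\]
For $i\in D$, the entries of row $i$ of $Y$ are conditionally independent. For $i\notin D$, the conditional law of that row has density at most $2$ relative to its original law, under which the increments in \eqref{eq:update} are independent and centered. In both cases Bernstein's inequality gives, for $u\ge\Gamma$,
\[
\Pr(N_i\ge u\mid\zeta)\le C\exp\Big(-\frac{cu^2}{p+u/\sqrt n}\Big)\le Ce^{-cKu/\Gamma}.
\]
The last step uses $K\le\Gamma\sqrt n$. It follows that $\E[d_i^+(x)^2\mid\zeta]\le C\Gamma^2e^{-cK}$.

If $K\ge(\log n)^2$, then $d^+(x)=0$ with probability at least $1-n^{-2}$. Since $\zeta'$ is independent of $Y$, Markov's inequality proves the last assertion of the lemma.

\emph{Step 4: from constant to high probability.} Define
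\[
\Psi(Y,\zeta')=\min\Big\{\sqrt{1+|d^+(x)|^2}:\ x\in\mathcal F,\ |\cor(x,\zeta')-(1-\tau)R|\le\theta^+\Big\},
\]
with $\min\emptyset=\infty$. By Step 3 and Markov's inequality, $\Pr(\Psi\le\Psi_0)\ge7/8$, where $\Psi_0^2=1+C\Gamma^2e^{-cK}n$. Thus, for at least three quarters of all $\zeta'$, we have $\Pr_Y(\Psi\le\Psi_0)\ge1/2$.

Fix such a $\zeta'$, and let $x$ attain the minimum for $Y$. Resampling $Y_{ij}$ changes only $d_i^+(x)$ and $d_j^+(x)$, each by at most $C/\sqrt n$. So it increases $\Psi$ by at most
\[
\frac{C\big(d_i^+(x)+d_j^+(x)+n^{-1/2}\big)}{\sqrt n\,\Psi}.
\]
The squares of these bounds sum to at most $C$. By T.3, $\Var_Y\Psi\le C$, and therefore $\Pr_Y(\Psi>\Psi_0+n^{1/4})\le Cn^{-1/2}$. One more application of Markov's inequality shows that, with probability at least $1-Cn^{-1/2}$, at least half of all $\zeta'$ satisfy $\Psi\le\Psi_0+n^{1/4}$.
\end{proof}

\subsection{From the block model to the sampled game}

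We generate the network in rounds. For $k\ge0$, put
\[
\Gamma_k=2^{-k}\gamma/16,\qquad K_k=2^k\eps^{-0.1},\qquad p_k=\Gamma_k^2/K_k,\qquad\tau_k=2^{-k-2}.
\]
Let $k_n=O(\log\log n)$ be the first index with $K_{k_n}\ge(\log n)^2$. Put $\Pi_k=\prod_{l=k}^{k_n}(1-p_l)$ and $\Pi=\Pi_0$. Note that $\sum_kp_k\le\eps^2$.

Let $W^0=\frac12+(W-\frac12)/\Pi$, which takes values in $[w/2,1-w/2]$. Given the types, sample $A^0$ from $W^0$. For $0\le k\le k_n$, obtain $A^{k+1}$ from $A^k$ by replacing each link variable, independently with probability $p_k$, by a fair coin. Then $A=A^{k_n+1}$ has the law required in $\mathcal G_n$.

Let $Q^k$ be the conditional mean of $A$ given the types and $A^0,\dots,A^k$. Off the diagonal, $Q^k=\frac12+\Pi_k(A^k-\frac12)$. Hence $Q^{k+1}$ arises from $Q^k$ by \eqref{eq:update}, with $A^-=A^k$, $p=p_k$ and $\Pi'=\Pi_{k+1}$.

Let $\mathcal F_0$ be the set of admissible profiles $x$ that satisfy
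\begin{gather}
\sum_id_i(x,Q^0,\gamma/2)^2\le\eps^{2.32}\gamma^2n,\qquad\max_id_i(x,Q^0,\gamma/2)\le n^{1/3},\label{eq:F0a}\\
\max_i\big|\tfrac1n(Q^0x)_i-\mathbb Wf(t_i)\big|\le\eps^{1/2},\qquad\rho(x,f)\le n^{-1/3}.\label{eq:F0b}
\end{gather}

\begin{proposition}\label{prop:start}
Whp, $\mathcal F_0$ is $(R,2\eps^{1.04})$-steerable for some $\eps^{1.02}$-invertible $R$.
\end{proposition}
\begin{proof}
Fix $\eta>0$, small in terms of $\eps$, and write $C_\eta$ for constants that may also depend on $\eta$. Let $\zeta$ be uniform and independent of the types and $A^0$. With probability at least $1-C\eta^{1/8}-o(1)$, we construct a member of $\mathcal F_0$ whose correlation with $\zeta$ is within $2\eps^{1.04}$ of a map $R$ that depends only on the types. The proposition then follows from Markov's inequality, since $\eta$ is arbitrary.

\emph{Step 1: blocks.} Choose $\eta_1\in(0,\eta]$ such that, outside a set of measure $\eta/2$, all positive coordinates of $f(t)$ are at least $\eta_1$ and $B_{\eta_1}(t)=B(t)$. Put $\eta_2=\eta\eta_1$. Choose a symmetric step function $\bar W$ with values in $[w,1-w]$ and $\|W-\bar W\|_{L^1}\le\eta^2/2$.

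We can then partition $T$ into a set $T_0$ of measure at most $\eta$ and finitely many sets $T_\ell$, $\ell\ge1$, of positive measure, with the following properties. The function $\bar W$ is constant on each $T_\ell\times T_{\ell'}$ with $\ell,\ell'\ge1$. For $\ell\ge1$ and $t\in T_\ell$,
\[
\int|W(t,s)-\bar W(t,s)|\,d\mu(s)\le\eta,\qquad B_{\eta_1}(t)=B(t)=S_\ell,\qquad f(t)\ge(1-\eta_2/2)f_\ell.
\]
Here $f_\ell$ is a probability vector supported on $S_\ell$, with coordinates at least $\eta_1$ there. If $T_0$ is null, ignore it below.

Put $\mu_\ell=\mu(T_\ell)$. Let $\ell(i)$ be the index of the set containing $t_i$, and let $I_\ell=\{i:\ell(i)=\ell\}$, $n_\ell=|I_\ell|$ and $I=\bigcup_{\ell\ge1}I_\ell$. With probability at least $1-\eta$, we have $|n_\ell-n\mu_\ell|\le C_\eta\sqrt n$ for all $\ell\ge0$. Condition on labels with this property. For $\ell\ge1$, choose integer counts $N_\ell=n_\ell f_\ell+O(1)$, supported on $S_\ell$ and summing to $n_\ell$.

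These counts satisfy \eqref{eq:mix}, with a constant independent of $\eta$. Indeed, a unit vector $v\in V_*$ has $|P_Bv|\ge c$ for some $B$ with $\mu\{t:B(t)=B\}>0$. So a gap of size $c$ among the coordinates of $v$ gives a partition $S'\cup S''$ that separates $B$. By R.1, $\int f(t)(S')f(t)(S'')\,d\mu>0$, and there are only finitely many partitions. The sum in \eqref{eq:mix} is within $C\eta+o(1)$ of this integral.

Put $W'=\frac12+(\bar W-\frac12)/\Pi$. Using independent uniform variables $U_{ij}$, realize
\[
A^0_{ij}=1\{U_{ij}\le W^0(t_i,t_j)\},\qquad A'_{ij}=1\{U_{ij}\le W'(t_i,t_j)\},
\]
the latter for $i,j\in I$. Given the labels, $A'$ is independent of the types. Proposition \ref{prop:block} provides $R$, and whp provides $x$ and $(\lambda_\ell)$ as functions of the labels, $A'$ and $\zeta$.

Write $h_i=h_i(x)$ for $i\in I$. Put $h_i=0$ for $i\notin I$, and $\lambda_0=0$. Whp $\|J\|\le C$, and then (b) gives
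\begin{equation}\label{eq:lambda}
\sum_i|h_i+\lambda_{\ell(i)}|^2\le Cn/\eta_1,\qquad|\lambda_\ell|\le C_\eta.
\end{equation}
Conditionally on the labels, $A'$ and $\zeta$, the types are still independent, with laws $\mu(\cdot\mid T_{\ell(i)})$. Expectations in Step 2 are conditional on these data.

\emph{Step 2: realizing the multipliers.} Put
\[
\vartheta(t)=\sum_{\ell\ge0}\frac{n_\ell-n\mu_\ell}{\sqrt n\,\mu_\ell}\int_{T_\ell}W(t,s)f(s)\,d\mu(s).
\]
The operator in R.2 is self-adjoint and injective, so it has dense range in $V$. Hence there is $z\in V$ with
\begin{equation}\label{eq:z}
\sum_{\ell\ge0}\int_{T_\ell}\big|P_{B(t)}M(\vartheta(t)+\mathbb Wz(t))-\Pi\lambda_\ell\big|^2d\mu(t)\le\eta.
\end{equation}
By R.1 and truncation, we may take $z$ bounded, and equal to zero wherever a positive coordinate of $f(t)$ is below some positive threshold. The functions to be approximated range over a bounded subset of a fixed finite-dimensional space. So $z$ can be chosen from a finite list that does not depend on $n$. In particular, $f+z/\sqrt n$ is a strategy profile for large $n$.

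Define $\tilde x$ independently across players. For $j\in I_0$, draw $\tilde x_j$ from $f(t_j)+z(t_j)/\sqrt n$. For $j\in I_\ell$ with $\ell\ge1$, keep $\tilde x_j=x_j$ with probability $1-\eta_2$. Otherwise \emph{redraw} it from the probability vector
\[
\eta_2^{-1}\big(f(t_j)+z(t_j)/\sqrt n-(1-\eta_2)N_\ell/n_\ell\big).
\]
Then $\tilde x_j\in B(t_j)$. Since $\sum_{j\in I_\ell}x_j=N_\ell$, every bounded measurable $\varphi$ satisfies
\begin{equation}\label{eq:mean}
\E\sum_j\varphi(t_j)\tilde x_j=\sum_{\ell\ge0}\frac{n_\ell}{\mu_\ell}\int_{T_\ell}\varphi\,(f+z/\sqrt n)\,d\mu.
\end{equation}
By independence, $\E\rho(\tilde x,f)\le C_\eta/\sqrt n$.

Let $\xi_{ij}=(A^0_{ij}-W^0(t_i,t_j))/\sqrt n$ for $i\ne j$, and $\xi_{ii}=0$. Then
\[
\pi_i(\tilde x,Q^0)=\sqrt n\,u_f(t_i)+Mr_i+\Pi M(\xi\tilde x)_i,\qquad
r_i=\frac1{\sqrt n}\Big(\sum_{j\ne i}W(t_i,t_j)\tilde x_j-n\mathbb Wf(t_i)\Big).
\]
Given $t_i$, the sum defining $r_i$ has independent bounded terms. By \eqref{eq:mean}, the mean of $r_i$ is $\vartheta(t_i)+\mathbb Wz(t_i)+O(C_\eta/\sqrt n)$. Its variance is at most $1$. For $i\in I$ the variance is at most $C\eta$, as one sees by comparing $W(t_i,t_j)\tilde x_j$ with the constant $\bar W(t_i,t_j)x_j$ for $j\in I$. With \eqref{eq:z}, this gives
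\begin{equation}\label{eq:r}
\E\sum_i\big|P_{B(t_i)}Mr_i-\Pi\lambda_{\ell(i)}\big|^2\le C\eta n.
\end{equation}

\emph{Step 3: comparison with actions in $B(t_i)$.} Let $\xi_I$ and $\tilde x_I$ be the restrictions to $I$. For $i\in I$,
\[
(\xi\tilde x)_i-(Jx)_i=(J(\tilde x_I-x))_i+((\xi_I-J)\tilde x_I)_i+\sum_{j\notin I}\xi_{ij}\tilde x_j.
\]
Whp at most $2\eta n$ players are redrawn, so the first term has total square at most $C\eta n$.

For the second term, whp $\sum_{j\in I}|W^0-W'|(t_i,t_j)\le C\eta n$ for all $i\in I$. Given the types, the entries of $\xi_I-J$ above the diagonal are independent and centered. Their second and fourth moments are at most $|W^0-W'|/n$ and $C|W^0-W'|/n^2$. Applying T.2 to the upper triangular part gives $\|\xi_I-J\|\le\eta^{1/8}$ with probability at least $1-C\eta^{1/8}-o(1)$.

Given the types, the entries of $\xi$ with an index outside $I$ are independent of $\tilde x$. Thus the third term has expected total square at most $C\eta n$, and so do the vectors $(\xi\tilde x)_i$ with $i\notin I$.

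Together with \eqref{eq:r}, these estimates show that the errors
\[
E_i=P_{B(t_i)}\big[\pi_i(\tilde x,Q^0)-\Pi(h_i+\lambda_{\ell(i)})\big]
\]
satisfy $\sum_i|E_i|^2\le C\eta^{1/4}n$ with probability at least $1-C\eta^{1/8}-o(1)$. By \eqref{eq:lambda} and the choice of $\eta_2$, the sum of $|h_i+\lambda_{\ell(i)}|^2$ over the redrawn players has expectation at most $C\eta n$.

Consider shortfalls at level $\gamma/2\le\Pi\gamma$ against actions in $B(t_i)$ only. For a player of $I$ who is not redrawn, (a) bounds the shortfall by $2|E_i|$, plus $C\gamma$ if she is exceptional. For every other player it is at most $\gamma+2|E_i|+2|h_i+\lambda_{\ell(i)}|$. So, with probability at least $1-C\eta^{1/8}-o(1)$, the sum of their squares is at most
\begin{equation}\label{eq:short}
C\eps^{2.34}\gamma^2n+C\eta^{1/4}n.
\end{equation}

\emph{Step 4: comparison with the other actions.} Put $O_i=|r_i|+|(\xi\tilde x)_i|$. Let $\mathrm{gap}(t)>0$ be the difference in $u_f(t)$ between the best actions and the next best, with value $\infty$ if $B(t)=S$. The shortfall against actions outside $B(t_i)$ is at most
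\[
\big(\gamma+2O_i-\sqrt n\,\mathrm{gap}(t_i)\big)_+.
\]
For $i\notin I$, the fourth moment of $O_i$ given $t_i$ is at most $C_\eta$. By dominated convergence, these players contribute $o(n)$ to the expected sum of squares. For $i\in I$ we have $\mathrm{gap}(t_i)\ge\eta_1$, so this shortfall vanishes unless $O_i>n^{0.3}$.

By Markov's inequality and T.1, whp $\sum_iO_i^2\le n\log n$. So at most $n^{0.4}\log n$ players have $O_i>n^{0.3}$. Move each of them to an action of $B_\kappa(t_i)$ that is best under $\pi_i(\tilde x,Q^0)$, and call the resulting admissible profile $\hat x$.

This changes every scaled payoff vector by $o(1)$. The moved players now have shortfall at most $\gamma$, and the others have shortfall at most $Cn^{0.3}$. Together with \eqref{eq:short}, this proves \eqref{eq:F0a} for $\hat x$, provided $\eta$ is small.

\emph{Step 5: the remaining conditions.} By Hoeffding's inequality, whp $|r_i|\le\log n$ for all $i$, and $|(\xi\tilde x)_i|\le\log n$ for all $i\notin I$. Also whp, for each $i\in I$, at most $C\eta n$ players $j$ lie outside $I$, are redrawn, or have $A^0_{ij}\ne A'_{ij}$. Hence $|(\xi\tilde x)_i-(Jx)_i|\le C\eta\sqrt n$. Now (c) gives the first part of \eqref{eq:F0b} for $\hat x$.

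The second part holds whp because $\E\rho(\tilde x,f)\le C_\eta/\sqrt n$ and only $n^{0.4}\log n$ players were moved. Finally, $\hat x$ agrees with $x$ except at $C\eta n$ players, so (d) gives $|\cor(\hat x,\zeta)-R|\le2\eps^{1.04}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}
Start from $\mathcal F_0$ and $R_0=R$ in Proposition \ref{prop:start}, and put
\[
\sigma=\eps^{1.02}/2,\qquad\theta_0=2\eps^{1.04},\qquad s_0=\gamma/2,\qquad\delta_0=\eps^{2.3}.
\]
For $k=0,\dots,k_n$, apply Lemma \ref{lem:steer}, conditionally on the past, with parameters $p_k,\tau_k,\delta_k,\Gamma_k$ and level $s_k$. It produces a set $\mathcal F_{k+1}\subset\mathcal F_k$ that is $(R_{k+1},\theta_{k+1})$-steerable, where $\theta_{k+1}=\theta_k^+$ and
\[
R_{k+1}=(1-\tau_k)R_k,\qquad s_{k+1}=s_k-2\Gamma_k,\qquad\delta_{k+1}=Ce^{-cK_k}+n^{-0.4}.
\]

We check the hypotheses in each round.
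\begin{itemize}
\item Since $\prod_k(1-\tau_k)\ge1/2$, every $R_k$ is $\sigma$-invertible.
\item For $k\le k_n$, the numbers $\Gamma_k,p_k,\tau_k$ and $1/K_k$ are bounded below by a fixed negative power of $\log n$. In particular, $1\le K_k\le\Gamma_k\sqrt n$.
\item The bound on the sum of squared shortfalls follows from \eqref{eq:F0a} when $k=0$, and from the preceding round when $k\ge1$.
\item The numbers $\sqrt{\delta_k\log(1/\delta_k)}$ sum to at most $\eps^{1.14}$. Thus $\theta_k\le3\eps^{1.04}\le c\sigma$ throughout.
\item For $k=0$, we have $\delta_0K_0=\eps^{2.2}\le c\tau_0^2\sigma^2$, and \eqref{eq:F0a} bounds the largest shortfall.
\item For $k\ge1$, the largest shortfall is at most $\Gamma_k\sqrt{\delta_kn}$, and $\delta_k\le C\exp(-c2^k\eps^{-0.1})+n^{-0.4}$. For small $\eps$ and large $n$, this gives $\delta_kK_k\le c\tau_k^2\sigma^2$ and $\Gamma_k\sqrt{\delta_k}\le cp_k\tau_k\sigma$, uniformly in $k$.
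\end{itemize}
In the last round, use the last assertion of the lemma. The total failure probability of all rounds is $O(n^{-1/2}\log\log n)$.

Since $s_k\ge\gamma/4$ throughout, whp we obtain a steerable set $\mathcal F\subset\mathcal F_0$ whose members satisfy $d_i(x,A,\gamma/4)=0$ for every $i$. At such a profile, a deviation within $B_\kappa(t_i)$ costs player $i$ at least $\gamma/(4\sqrt n)$.

Whp, $\frac1n\sum_j|A_{ij}-Q^0_{ij}|\le C\sum_kp_k+o(1)\le\eps$ for all $i$. By \eqref{eq:F0b}, the local aggregate of every player is then within $2\eps^{1/2}$ of $\mathbb Wf(t_i)$. So each action outside $B_\kappa(t_i)$ is worse than the actions of $B(t_i)$ by at least $\kappa/2$. It is therefore worse than $x_i$ by at least as much. This proves the first property in the theorem, and the second is part of \eqref{eq:F0b}.

It remains to count. For at least half of all $\zeta$, some $x\in\mathcal F$ has $|\cor(x,\zeta)|\ge\sigma/2$. For a fixed $x$, Hoeffding's inequality bounds the probability of this event by $Ce^{-c\sigma^2n}$. Hence $|\mathcal F|\ge ce^{c\sigma^2n}$, and the theorem holds for all sufficiently small $\alpha>0$.
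\end{proof}

\end{document}
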